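\documentclass[twoside,11pt]{article}

\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\centering}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape\bfseries\centering}{\thesubsection}{0.5em}{}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Om}{\varOmega}
\newcommand{\Si}{\varSigma}
\newcommand{\Ga}{\varGamma}
\newcommand{\rU}{\mathring{U}}
\newcommand{\rN}{\mathring{N}}
\newcommand{\rphi}{\mathring{\varphi}}
\newcommand{\rpsi}{\mathring{\psi}}
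\newcommand{\rPhi}{\mathring{\varPhi}}
\newcommand{\rPsi}{\mathring{\varPsi}}
\newcommand{\step}[1]{\par\vspace*{2mm}\noindent{\it Step #1}.\quad}

\begin{document}

\title{\bf Free Boundary Problem in Ideal Compressible Magnetohydrodynamics: Well-Posedness without Nash--Moser Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Trakhinin and Wang on local existence and uniqueness for the free boundary problem in ideal compressible magnetohydrodynamics under the Rayleigh--Taylor sign condition. The proof covers the non-relativistic and relativistic equations in two and three dimensions and is uniform in the speed of light. We add a small outflow through the boundary, a smaller viscosity on the interface, and a still smaller time delay in the coefficients. The resulting problem is solved by the classical linear theory for noncharacteristic boundaries, and one energy estimate allows us to remove the regularization. Neither tame estimates nor a Nash--Moser iteration is needed, and the solution is more regular than in the original theorem.
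\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the local solvability of the equations for an ideal compressible plasma that borders a vacuum free of electromagnetic fields, in dimension $d=2,3$.

Suppose that the plasma fills the domain $\Om(t)\subset\mathbb{R}^d$ at time $t$. For smooth flows, the non-relativistic equations of magnetohydrodynamics (MHD) are
\begin{align}\label{MHD}
\left\{
\begin{aligned}
&D_t p+\rho a^2\nabla\cdot v=0,
&\quad&\rho D_t v-(H\cdot\nabla)H+\nabla q=0,\\
&D_tH-(H\cdot\nabla)v+H\nabla\cdot v=0,
&&D_tS=0,
\end{aligned}
\right.
\end{align}
where $D_t:=\p_t+v\cdot\nabla$. The unknowns are the pressure $p$, the velocity $v$, the magnetic field $H$, and the entropy $S$, and $q=p+\frac12|H|^2$ is the total pressure. The density $\rho(p,S)$ is a given smooth function. The sound speed $a=(\p\rho/\p p)^{-1/2}$ is smooth and positive for $\rho$ in an interval $(\rho_*,\rho^*)$ with $\rho_*>0$. On the boundary $\Si(t)$, with outer unit normal $\bm{n}$ and normal speed $\mathcal{V}$, one imposes
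\begin{align}\label{BC}
\mathcal{V}=v\cdot\bm{n},\qquad q=0.
\end{align}
The initial data satisfy the constraints $\nabla\cdot H=0$ in $\Om(0)$ and $H\cdot\bm{n}=0$ on $\Si(0)$, as well as the Rayleigh--Taylor sign condition $\bm{n}\cdot\nabla q<0$ on $\Si(0)$.

{\sc Trakhinin--Wang} \cite{TW21} proved that this problem and its relativistic counterpart have unique local solutions. The boundary is characteristic, so they work in the anisotropic Sobolev spaces $H^m_*$ of {\sc Chen} \cite{Chen}. They solve the linearized problem by duality, derive tame estimates for it, and apply a Nash--Moser iteration. Their linear theory requires the basic state to satisfy $\mathcal{V}=v\cdot\bm{n}$ and $H\cdot\bm{n}=0$ exactly, so a corrected state has to be constructed and estimated at every step.

For the isentropic non-relativistic problem, {\sc Lindblad--Zhang} \cite{LZ23} later obtained {\it a priori} estimates without loss of anisotropic regularity, but their existence proof still rests on the iteration of \cite{TW21}. Nash--Moser iteration is also used for the problem with surface tension \cite{TW22} and for relativistic interfaces with a vacuum field \cite{STW26}. Constructions that avoid it are known for related models: see {\sc Coutand--Shkoller} \cite{CS07} for the incompressible Euler equations, {\sc Gu--Wang} \cite{GW19} and {\sc Ifrim et al.}~\cite{IPTT} for incompressible MHD, {\sc Luo--Zhang} \cite{LuoZhang} for compressible liquids, and {\sc Zhang} \cite{Zhang} for current-vortex sheets with surface tension.

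We prove the theorems of \cite{TW21} by a direct approximation. After flattening the interface $x_1=\varphi(t,x')$, we make three changes that depend on one parameter $\delta>0$.
\begin{itemize}
\item[(i)] The term $-\delta\p_1U$ is added to the interior equations. It makes the boundary noncharacteristic and the condition $q=0$ strictly dissipative.
\item[(ii)] A viscosity of size $\delta^2$ is added to the equation for $\varphi$.
\item[(iii)] The coefficients are mollified and delayed in time at the scale $\delta^3$. On each time interval of length $\delta^3$ the problem is then linear, with smooth coefficients.
\end{itemize}
These changes destroy the identities $\mathcal{V}=v\cdot\bm{n}$ and $H\cdot\bm{n}=0$. Our main observation is that there is no need to restore them. The two defects are of size $O(\delta^2)$ and $O(\delta t)$, so for a short time, independent of $\delta$, the outflow dominates both. Likewise, the error caused by (iii) in the energy estimate is absorbed by the dissipation coming from (i) and (ii). A single estimate at a fixed level of regularity, followed by compactness, then produces the solution.

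The separate devices are known. Noncharacteristic approximation of problems with a fixed characteristic boundary appears in {\sc Rauch} \cite{Rauch} and {\sc Schochet} \cite{Schochet}. A related regularization is applied to the linearized problem in \cite{TW22}, and artificial viscosity on a free surface is used in \cite{CS07,Zhang}. The delayed mollifier is borrowed from {\sc Caffarelli--Kohn--Nirenberg} \cite{CKN}. The energy estimate uses the good unknown of {\sc Alinhac} \cite{Alinhac} and exploits the sign condition as in \cite{T09b,TW21}. The idea of correcting the good unknown to suit the anisotropic norms is taken from \cite{LZ23}; in our coordinates one correction term suffices. The transport equation for $H\cdot\bm{n}$ is an inhomogeneous version of the one in {\sc Trakhinin} \cite[Appendix A]{T09a}.

Apart from standard facts on Sobolev spaces and the heat equation, the only analytic result that we quote is the solvability of linear symmetric hyperbolic systems with smooth coefficients and a strictly dissipative condition on a fixed noncharacteristic boundary (Proposition \ref{pro:linear}). As in \cite{TW21}, the relativistic equations are written in the symmetric form of {\sc Freist\"uhler--Trakhinin} \cite{FT13}.

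Section \ref{sec:main} states the results and isolates the three algebraic properties on which they depend. The regularized problem is introduced in Section \ref{sec:reg} and estimated in Section \ref{sec:est}. Existence and uniqueness are proved in Section \ref{sec:proof}. In Section \ref{sec:rela} we verify the three properties for the relativistic equations.

\section{Nonlinear Problem and Main Theorems}\label{sec:main}

In terms of $U:=(q,v,H,S)$, the equations \eqref{MHD} are equivalent to
\begin{align}\label{MHD2}
\left\{
\begin{aligned}
&(\rho a^2)^{-1}(D_tq-H\cdot D_tH)+\nabla\cdot v=0,\\
&\rho D_tv-(H\cdot\nabla)H+\nabla q=0,\\
&D_tH-(\rho a^2)^{-1}(D_tq-H\cdot D_tH)H-(H\cdot\nabla)v=0,\\
&D_tS=0.
\end{aligned}
\right.
\end{align}
This is a system $\sum_{\mu=0}^dA_\mu(U)\p_\mu U=0$, where $\p_0:=\p_t$. Its matrices are smooth and symmetric on the open set $\mathcal{U}:=\{U:\rho_*<\rho<\rho^*\}$. The relativistic equations, with speed of light $\epsilon^{-1}$, have the same form on $\mathcal{U}:=\{U:\rho_*<\rho<\rho^*,\ \epsilon|v|<1\}$. Their matrices are given in \eqref{A.rel}.

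Let $\Om(t)=\{x_1>\varphi(t,x')\}$ with $x'=(x_2,\ldots,x_d)\in\mathbb{T}^{d-1}$. Primes on $v$, $H$, $\nabla$, and $\Delta$ refer to the directions $x'$. Fix $\chi\in C_0^\infty(\mathbb{R})$ with $\chi=1$ on $[0,1]$ and $\|\chi'\|_{L^\infty}\|\varphi_0\|_{L^\infty}\le1/4$, where $\varphi_0$ is the initial interface. This includes the normalization of \cite{TW21}. Put
\begin{gather*}
\Om:=(0,\infty)\times\mathbb{T}^{d-1},\qquad \Si:=\{0\}\times\mathbb{T}^{d-1},\\
\varPsi:=\chi(x_1)\varphi,\qquad \varPhi:=x_1+\varPsi,\qquad N:=(1,-\nabla'\varphi).
\end{gather*}
{\it The index $j$ always runs over the tangential directions $0,2,\ldots,d$ and is summed when repeated.} We replace $U$ by $U(t,\varPhi(t,x),x')$ and multiply the equations by $\p_1\varPhi$. The problem becomes
\begin{subequations}\label{NP}
\begin{alignat}{2}
&P(U,\varphi)U=0&\qquad&\text{in }[0,T]\times\Om,\label{NPa}\\
&\p_t\varphi=v\cdot N,\quad q=0&&\text{on }[0,T]\times\Si,\label{NPb}\\
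&(U,\varphi)|_{t=0}=(U_0,\varphi_0),&&\label{NPc}
\end{alignat}
\end{subequations}
where
\begin{align*}
P(U,\varphi):=\p_1\varPhi\,A_j(U)\p_j+\big(A_1(U)-\p_j\varPsi\,A_j(U)\big)\p_1.
\end{align*}
Solutions are understood to take values in $\mathcal{U}$ and to satisfy $\p_1\varPhi>0$. We fix a constant state $\bar U\in\mathcal{U}$ and assume that
\begin{align}\label{data}
U_0(\overline{\Om})\subset\mathcal{U},\qquad
H_0\cdot(1,-\nabla'\varphi_0)=0\ \text{ and }\ \p_1q_0\ge\kappa_0>0\quad\text{on }\Si.
\end{align}

\begin{definition}\label{def:comp}
Let $U_{(k)}$ and $\varphi_{(k)}$ be the values of $\p_t^kU$ and $\p_t^k\varphi$ at $t=0$ obtained by formally differentiating \eqref{NPa} and the first equation of \eqref{NPb} in time. We call the data compatible up to order $m$ when $q_{(k)}|_{\Si}=0$ for $0\le k\le m$.
\end{definition}

The following two statements are Theorems 2.1 and 2.2 of \cite{TW21}. We leave out the hypothesis $\nabla\cdot H=0$, which is not needed for solving \eqref{NP}; see Remark \ref{rem:div}.

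\begin{theorem}[Non-relativistic case]\label{thm:1}
Let $m\ge20$ be an integer. Suppose that $(U_0-\bar U,\varphi_0)\in H^{m+3/2}(\Om)\times H^{m+2}(\Si)$, and that the data satisfy \eqref{data} and are compatible up to order $m$. Then, for some $T>0$, the problem \eqref{NP} for the system \eqref{MHD2} has exactly one solution with
\begin{align}\label{class}
(U-\bar U,\varphi)\in H^{\lfloor(m-9)/2\rfloor}((0,T)\times\Om)\times H^{m-9}((0,T)\times\Si).
\end{align}
\end{theorem}

\begin{theorem}[Relativistic case]\label{thm:2}
Under the causality condition \eqref{causal}, the same statement holds for the matrices \eqref{A.rel}.
\end{theorem}

Write vectors of $\mathbb{R}^{2d+2}$ as $Y=(Y_q,Y_v,Y_H,Y_S)$. For $\xi\in\mathbb{R}^d$, define the symmetric matrix $E(\xi)$ by
\begin{align*}
E(\xi)Y:=(\xi\cdot Y_v,\ Y_q\,\xi,\ 0,\ 0).
\end{align*}
We shall use only the following properties of the equations.
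\begin{itemize}
\item[(S1)] The matrix $A_0$ is positive definite on $\mathcal{U}$.
\item[(S2)] There is a smooth symmetric matrix $A_H(U)$ such that
\begin{align*}
\sum_{i=1}^d\xi_iA_i=(v\cdot\xi)A_0+(H\cdot\xi)A_H+E(\xi)\qquad\text{for all }\xi\in\mathbb{R}^d.
\end{align*}
\item[(S3)] There is a smooth matrix $\varLambda(U)$ such that, identically in $U$ and its first derivatives,
\begin{align*}
\varLambda(U)\sum_{\mu=0}^dA_\mu(U)\p_\mu U=D_tH-(H\cdot\nabla)v+H\nabla\cdot v.
\end{align*}
\end{itemize}
For \eqref{MHD2} they hold by inspection. Indeed,
\begin{align*}
A_0Y\cdot Y=\frac{(Y_q-H\cdot Y_H)^2}{\rho a^2}+\rho|Y_v|^2+|Y_H|^2+Y_S^2,\qquad A_HY=(0,-Y_H,-Y_v,0),
\end{align*}
and (S3) results from adding $H$ times the first line of \eqref{MHD2} to the third.

The theorem that we actually prove is the following. The space $H^s_*$ is defined in \S\ref{sec:spaces} and is contained in $H^{s/2}$ for even $s$.

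\begin{theorem}\label{thm:3}
Let $A_0,\ldots,A_d$ be smooth symmetric matrices on an open set $\mathcal{U}$ that satisfy {\rm(S1)--(S3)}, and let $s\ge10$ be an even integer. Suppose that $(U_0-\bar U,\varphi_0)\in H^{s+2}(\Om)\times H^{s+2}(\Si)$, and that the data satisfy \eqref{data} and are compatible up to order $s$. Then, for some $T>0$, the problem \eqref{NP} has a solution with
\begin{align*}
(U-\bar U,\varphi)\in H^s_*((0,T)\times\Om)\times H^s((0,T)\times\Si).
\end{align*}
It satisfies $H\cdot N=0$ and $\p_1q\ge\kappa_0/2$ on $[0,T]\times\Si$. It is the only solution with $(U-\bar U,\varphi)\in H^5((0,T)\times\Om)\times H^5((0,T)\times\Si)$.
\end{theorem}

To deduce Theorem \ref{thm:1}, let $s$ be the even element of $\{m-2,m-1\}$. Since $s+2\le m+1$, Theorem \ref{thm:3} applies. Its solution lies in $H_*^{m-2}\times H^{m-2}$, hence in the class \eqref{class}, and that class is contained in $H^5\times H^5$ for $m\ge20$. Theorem \ref{thm:2} follows in the same way once (S1)--(S3) are verified, which is done in Section \ref{sec:rela}.

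\begin{remark}\label{rem:div}
In the original variables, the divergence of the equation for $H$ gives $(D_t+\nabla\cdot v)(\nabla\cdot H)=0$. The boundary moves with the fluid, so $\nabla\cdot H$ vanishes on $[0,T]$ if it vanishes initially. In that case our solution also solves the MHD equations in conservation form.
\end{remark}

\section{Regularized Problem}\label{sec:reg}

In Sections \ref{sec:reg}--\ref{sec:proof} the hypotheses of Theorem \ref{thm:3} are in force. We set
\begin{align*}
\Om_\tau:=(-\infty,\tau)\times\Om,\qquad \Om_\tau^+:=(0,\tau)\times\Om,
\end{align*}
and define $\Si_\tau$ and $\Si^+_\tau$ in the same way.

\subsection{Anisotropic Sobolev Spaces}\label{sec:spaces}

Let $\sigma(x_1)$ be smooth and nondecreasing, equal to $x_1$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put $\bp:=(\p_0,\p_2,\ldots,\p_d)$. For $\alpha=(\beta,k,l)\in\mathbb{N}^d\times\mathbb{N}\times\mathbb{N}$, define
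\begin{align*}
\D^\alpha:=\sigma^k\p_1^{k+l}\bp^\beta,\qquad\langle\alpha\rangle:=|\beta|+k+2l.
\end{align*}
We call $\langle\alpha\rangle$ the {\it weight} of $\D^\alpha$. The space $H^s_*$ consists of the functions whose derivatives of weight at most $s$ are in $L^2$, and
\begin{align*}
\|u\|_{s,\tau}^2:=\sum_{\langle\alpha\rangle\le s}\|\D^\alpha u\|^2_{L^2(\Om_\tau)}.
\end{align*}
Using $(\sigma\p_1)^k$ in place of $\sigma^k\p_1^k$, as in \cite{TW21}, gives an equivalent norm. With our choice, the Leibniz and chain rules for $\D^\alpha$ have their usual form. Let $\alpha^j$ and $\alpha^\sigma$ be obtained from $\alpha$ by lowering $\beta_j$ and $k$, respectively, by one. Then
\begin{align}\label{comm}
\p_1\D^\alpha=\D^\alpha\p_1+k\sigma'\,\D^{\alpha^\sigma}\p_1.
\end{align}

We need one embedding and one trace inequality. The second is of the type studied in \cite{OSY}, and it is the reason for taking $s$ even.

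\begin{lemma}\label{lem:calc}
With constants independent of $\tau$, every $u\in H^{s+1}(\Om_\tau)$ satisfies
\begin{alignat}{2}
\|\D^\alpha u\|_{L^\infty(\Om_\tau)}&\le C\|u\|_{s,\tau}&\qquad&\text{if }\langle\alpha\rangle\le s-4,\label{embed}\\
\|\D^\alpha u\|_{L^2(\Si_\tau)}&\le C\|u\|_{s,\tau}&&\text{if }\langle\alpha\rangle\le s-1.\label{trace}
\end{alignat}
\end{lemma}

\begin{proof}
We have $\sup_{x_1}\|f(x_1)\|^2_{L^2(\Si_\tau)}\le2\|f\|_{L^2(\Om_\tau)}\|\p_1f\|_{L^2(\Om_\tau)}$. Together with \eqref{comm}, this gives \eqref{trace} for $\langle\alpha\rangle\le s-2$. It also gives \eqref{embed}, because $H^2(\Si_\tau)\subset L^\infty(\Si_\tau)$.

Let $\langle\alpha\rangle=s-1$. The trace vanishes unless $k=0$. In that case $\beta\ne0$, since $s-1$ is odd. Thus $\D^\alpha u=\p_jf$ for some $j$, where $f$ is a derivative of $u$ of weight $s-2$. Extend $f$ to $t>\tau$ by $3f(2\tau-t)-2f(3\tau-2t)$. For this fixed $j$, integration by parts gives
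\begin{align*}
\int_{\mathbb{R}\times\Si}|\p_jf|^2=-\int_{\mathbb{R}\times\Om}\p_1|\p_jf|^2=2\int_{\mathbb{R}\times\Om}\p_1f\,\p_j^2f\le C\|u\|_{s,\tau}^2,
\end{align*}
as required.
\end{proof}

\subsection{Extension of the Initial Data}

Fix a compact neighborhood $\mathcal{K}\subset\mathcal{U}$ of the compact set $U_0(\overline{\Om})\cup\{\bar U\}$. For the existence proof we multiply the matrices $A_\mu$ by a cut-off function that equals one near $\mathcal{K}$. They are then defined for all $U$, and (S1)--(S3) will be used only on $\mathcal{K}$. Let
\begin{align*}
\mathbb{F}_0(U,\varphi):=\big(P(U,\varphi)U,\ \ \p_t\varphi-v|_\Si\cdot N,\ \ q|_\Si\big).
\end{align*}
The compatibility conditions enter through the following standard construction.

\begin{lemma}\label{lem:ext}
There is a pair $(U^a,\varphi^a)$, equal to $(U_0,\varphi_0)$ at $t=0$, such that $U^a-\bar U\in H^{s+2}(\mathbb{R}\times\Om)$, $\varphi^a\in H^{s+2}(\mathbb{R}\times\Si)$, and the three components of $\bm{1}_{t>0}\,\mathbb{F}_0(U^a,\varphi^a)$ belong to $H^{s+1}$.
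\end{lemma}

\begin{proof}
We claim that $U_{(k)}$ and $\varphi_{(k)}$ belong to $H^{s+2-k}$ for $k\le s+1$, up to a constant when $k=0$. Suppose this is known up to some $k\le s$. For $i\le k$, the $i$th formal time derivatives of $U$, $\nabla U$, $v|_\Si$, and $\nabla'\varphi$ then lie in $H^{s+1-i}$. The space $H^{s+1}$ is stable under smooth compositions, and $H^{s+1-i}\cdot H^{s+1-i'}\subset H^{s+1-i-i'}$ for $i+i'\le s+1$. Hence $\varphi_{(k+1)}\in H^{s+1-k}$ by \eqref{NPb}. Equation \eqref{NPa} expresses $\p_tU$ as a smooth function of $(U,\p_t\varPsi,\nabla\varPsi)$ times $\nabla U$, so $U_{(k+1)}\in H^{s+1-k}$ as well. This proves the claim.

The inverse trace theorem provides $(U^a,\varphi^a)$ of the stated regularity whose time derivatives at $t=0$ are $(U_{(k)},\varphi_{(k)})$ for $k\le s+1$. Then $\mathbb{F}_0(U^a,\varphi^a)\in H^{s+1}$. Its time derivatives of order at most $s$ vanish at $t=0$ by Definition \ref{def:comp}, so its product with $\bm{1}_{t>0}$ is still in $H^{s+1}$.
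\end{proof}

\subsection{Approximation Scheme and Main Estimate}

Let $0<\delta\le1/2$. Fix $\varrho\in C_0^\infty((1,2)^{d+1})$ with $\varrho\ge0$ and $\int\varrho=1$, and set
\begin{align*}
\mathcal{S}u(t,x):=\int\varrho(z_0,z)\,u(t-\delta^3z_0,\,x+\delta^3z)\,\mathrm{d}z_0\,\mathrm{d}z.
\end{align*}
The same formula applies to functions of $(t,x')$. The values of $u$ before time $\tau$ determine $\mathcal{S}u$ up to time $\tau+\delta^3$, and all derivatives of $\mathcal{S}u$ are bounded if $u$ is bounded. The operator $\mathcal{S}$ commutes with $\p_\mu$. For $p=2,\infty$, it satisfies
\begin{align}\label{moll}
\|\mathcal{S}u\|_{L^p(\Om_{\tau+\delta^3})}\le\|u\|_{L^p(\Om_\tau)},\qquad
\|\mathcal{S}u-u\|_{L^p(\Om_\tau)}\le C\delta^3\|\nabla_{t,x}u\|_{L^p(\Om_\tau)},
\end{align}
and the same holds on $\Si_\tau$. Also $\|\mathcal{S}u\|_{s,\tau}\le\|u\|_{s,\tau}$, because $\sigma$ is nondecreasing.

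Write $(\rU,\rphi):=(\mathcal{S}U,\mathcal{S}\varphi)$, and let $\rPsi$, $\rPhi$, $\rN$ be formed from $\rphi$. Define
\begin{gather*}
P_\delta:=P(\rU,\rphi)-\delta\p_1=B_j\p_j+M\p_1,\\
B_j:=\p_1\rPhi\,A_j(\rU),\qquad M:=A_1(\rU)-\p_j\rPsi\,A_j(\rU)-\delta I.
\end{gather*}
The regularized problem is
\begin{subequations}\label{RP}
\begin{alignat}{2}
&P_\delta U=F&\qquad&\text{in }\Om^+_\tau,\label{RPa}\\
&\p_t\varphi-\delta^2\Delta'\varphi=v\cdot\rN+G,\quad q=0&&\text{on }\Si_\tau^+,\label{RPb}\\
&(U,\varphi)=(U^a,\varphi^a)&&\text{for }t<0.\label{RPc}
\end{alignat}
\end{subequations}
The source terms serve only to preserve compatibility at $t=0$. They are the errors that the regularization produces on $(U^a,\varphi^a)$:
\begin{align*}
F&:=\big(P(\mathcal{S}U^a,\mathcal{S}\varphi^a)-P(U^a,\varphi^a)\big)U^a-\delta\p_1U^a,\\
G&:=v^a\cdot(N^a-\mathcal{S}N^a)-\delta^2\Delta'\varphi^a.
\end{align*}
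By Lemma \ref{lem:ext} and \eqref{moll},
\begin{align}\label{FG}
\|F\|_{H^s}+\|G\|_{H^s}\le C,\qquad\|F\|_{W^{1,\infty}}\le C\delta,\qquad\|G\|_{W^{2,\infty}}\le C\delta^2.
\end{align}

By a {\it solution up to time} $\tau\ge0$ we mean a pair satisfying \eqref{RP} with $U-\bar U\in H^{s+1}(\Om_\tau)$, $\varphi\in H^{s+1}(\Si_\tau)$, and $\Delta'\varphi\in H^s(\Si_\tau)$. This regularity justifies all the computations below. For such a solution, put
\begin{align*}
\mathcal{Y}(t):=\|U-\bar U\|_{s,t}^2+\|\varphi\|^2_{H^s(\Si_t)}\qquad(t\le\tau).
\end{align*}
The number $\mathcal{Y}(0)$ depends only on $(U^a,\varphi^a)$. The main estimate reads as follows.

\begin{proposition}\label{pro:main}
There exist $T>0$ and $\delta_0>0$ with the following property. If $\delta\le\delta_0$ and $\tau\le T$, then every solution up to time $\tau$ with
\begin{align}\label{boot}
\mathcal{Y}(\tau)\le\mathcal{Y}(0)+2
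\end{align}
satisfies $\mathcal{Y}(\tau)\le\mathcal{Y}(0)+1$.
\end{proposition}

\section{Uniform Estimates}\label{sec:est}

In this section $(U,\varphi)$ is a solution up to a time $\tau\le T\le1$ that satisfies \eqref{boot}. The positive constants $C$ and $c$ are independent of $\delta$, $\tau$, $T$, and the solution. From \eqref{embed} and \eqref{moll} we get
\begin{align}\label{low}
\begin{aligned}
\|U\|_{W^{2,\infty}(\Om_\tau)}+\|\varphi\|_{W^{4,\infty}(\Si_\tau)}&\le C,\\
\|\rU-U\|_{W^{1,\infty}(\Om_\tau)}+\|\rphi-\varphi\|_{W^{3,\infty}(\Si_\tau)}&\le C\delta^3.
\end{aligned}
\end{align}
The pair $(\rU,\rphi)$ obeys the first bound up to time $\tau+\delta^3$. Comparing with the initial data, we find that for small $T$ and $\delta$,
\begin{align}\label{open}
\begin{aligned}
&U\in\mathcal{K},\quad\p_1q|_\Si\ge\kappa_0/2&\quad&\text{for }0\le t\le\tau,\\
&\rU\in\mathcal{K},\quad\p_1\rPhi\ge1/2,\quad B_0\ge cI&&\text{for }0\le t\le\tau+\delta^3.
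\end{aligned}
\end{align}

\subsection{Boundary Matrix}

The first lemma says that the outflow dominates the defects in the two boundary identities.

\begin{lemma}\label{lem:bdy}
If $T$ and $\delta$ are small, then $M|_\Si=E(\rN)-\delta I+R$, where, in the operator norm,
\begin{align}\label{R}
|R|\le\delta/2\ \ \text{for }0\le t\le\tau+\delta^3,\qquad|\bp R|\le C\delta\ \ \text{on }\Si^+_\tau.
\end{align}
\end{lemma}

\begin{proof}
On the boundary put $w:=v\cdot N-\p_t\varphi$ and $h:=H\cdot N$. Both vanish at $t=0$. The equations \eqref{RP} give
\begin{align*}
P(U,\varphi)U&=F+\delta\p_1U+\big(P(U,\varphi)-P(\rU,\rphi)\big)U,\\
w&=v\cdot(N-\rN)-\delta^2\Delta'\varphi-G.
\end{align*}
Hence, by \eqref{FG} and \eqref{low},
\begin{align}\label{resid}
\|P(U,\varphi)U\|_{W^{1,\infty}(\Om^+_\tau)}\le C\delta,\qquad\|w\|_{W^{2,\infty}(\Si^+_\tau)}\le C\delta^2.
\end{align}

Let $\mathcal{T}:=\p_t+v'\cdot\nabla'$. On $\Si$, the derivatives in the original variables are $\p_1$ and $\p_j-\p_j\varphi\,\p_1$. Thus (S3) reads
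\begin{align*}
\varLambda(U)P(U,\varphi)U=\mathcal{T}H+w\p_1H-(H'\cdot\nabla')v-h\p_1v+H(\nabla'\cdot v'+N\cdot\p_1v).
\end{align*}
Differentiating the definitions of $h$ and $w$, we also have
\begin{align*}
\mathcal{T}h=N\cdot\mathcal{T}H-H'\cdot\mathcal{T}\nabla'\varphi,\qquad
H'\cdot\nabla'w=N\cdot(H'\cdot\nabla')v-H'\cdot\mathcal{T}\nabla'\varphi.
\end{align*}
The scalar product of the previous identity with $N$ is therefore
\begin{align}\label{h.eq}
\mathcal{T}h+h\,\nabla'\cdot v'=H'\cdot\nabla'w-w\,N\cdot\p_1H+N\cdot\varLambda(U)P(U,\varphi)U.
\end{align}
By \eqref{resid}, the right-hand side is $O(\delta)$ in $W^{1,\infty}(\Si^+_\tau)$. We integrate \eqref{h.eq} and its $x'$-derivatives along the integral curves of $\mathcal{T}$, and then read off $\p_th$ from the equation. This yields
\begin{align}\label{h.est}
|h|+|\nabla'h|\le C\delta t,\qquad|\p_th|\le C\delta\qquad\text{on }\Si_\tau^+.
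\end{align}

By (S2), $R=\mathring{w}A_0(\rU)+\mathring{h}A_H(\rU)$ with $\mathring{w}:=\mathring{v}\cdot\rN-\p_t\rphi$ and $\mathring{h}:=\mathring{H}\cdot\rN$. These functions differ from $w$ and $h$ by $O(\delta^3)$ in $W^{1,\infty}(\Si_\tau)$. Hence $|\bp R|\le C\delta$ on $\Si_\tau^+$, and $|R|\le C\delta(\delta+T)$ for $0\le t\le\tau$. On $[\tau,\tau+\delta^3]$ the matrix $R$ changes by at most $C\delta^3$, since $\p_tR$ is bounded. This proves \eqref{R} for small $T$ and $\delta$.
\end{proof}

The eigenvalues $\lambda$ of $E(\rN)$ are $0$ and the simple eigenvalues $\pm|\rN|$, where $|\rN|\ge1$. By \eqref{R}, for $0\le t\le\tau+\delta^3$ the matrix $M|_\Si$ is invertible, has exactly one positive eigenvalue, and satisfies
\begin{align}\label{dissip}
M|_\Si\,Y\cdot Y\le2Y_q\,\rN\cdot Y_v-\frac\delta2|Y|^2.
\end{align}
Since $M$, $\p_jM$, and their $x_1$-derivatives are bounded, \eqref{R} also gives
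\begin{align}\label{M.int}
|M-E(\rN)|+|\p_jM-E(\p_j\rN)|\le C(\sigma+\delta)\qquad\text{in }\Om_\tau^+.
\end{align}
Finally, $|\lambda-\delta|\ge\max\{\delta,|\lambda|/2\}$ for each $\lambda$, so $|M|_\Si Y|\ge\frac12|(E(\rN)-\delta I)Y|$. Combining these two facts with $|M-M|_\Si|\le C\sigma$, we obtain
\begin{align}\label{nonchar}
|Y_q|+|\rN\cdot Y_v|+\delta|Y|\le C\big(|MY|+\sigma|Y|\big)\qquad\text{in }\Om_\tau^+\text{ and on }\Si_\tau^+.
\end{align}

\subsection{Good Unknown}

We write $f\approx g$ if $\|f-g\|_{L^2(\Om^+_\tau)}\le C$, and $f\approx_\Si g$ if $\|f-g\|_{L^2(\Si^+_\tau)}\le C$. The next lemma lists the terms of the differentiated equation that \eqref{boot} does not control directly.

\begin{lemma}\label{lem:diff}
Let $\alpha=(\beta,k,l)$ and $Y:=\D^\alpha\p_1U$.
\begin{itemize}
\item[\rm(a)] If $\langle\alpha\rangle=s-2$, then $Y_q\approx_\Si0$ and $\rN\cdot Y_v\approx_\Si0$.
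\item[\rm(b)] If $\langle\alpha\rangle=s-1$, then $MY\approx0$, $Y_q\approx0$, and $(\sigma+\delta)Y\approx0$.
\item[\rm(c)] If $\langle\alpha\rangle=s$, then
\begin{align}\label{top}
P_\delta\D^\alpha U\approx\p_j\D^\alpha\rPsi\;A_j(\rU)\p_1U-\sum_j\beta_j\,\p_jM\,\D^{\alpha^j}\p_1U.
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z:=(U-\bar U,\rU-\bar U,\rPsi,\p_1\rPsi)$. Since $\p_1\rPsi=\chi'\rphi$, we have $\|Z\|_{s,\tau}\le C$. The expression $P_\delta U$ is a sum of terms $f(Z)\p_jZ$, $f(Z)\p_1Z$, and $f(Z)\p_jZ\,\p_1Z$ with smooth $f$. Therefore, for $\langle\alpha\rangle\le s$, the function $\D^\alpha(P_\delta U)$ is a sum of products
\begin{align*}
f(Z)\,\D^{\gamma_1}Z\cdots\D^{\gamma_n}Z,\qquad n\ge1,\quad\langle\gamma_1\rangle+\cdots+\langle\gamma_n\rangle\le s+3.
\end{align*}
Apart from one factor of largest weight, all factors have weight at most $s/2+1\le s-4$ and are bounded by \eqref{embed}. Such a product is thus $\approx0$ if its largest weight is at most $s$. By \eqref{trace}, it is $\approx_\Si0$ if its largest weight is at most $s-1$. The right-hand side $\D^\alpha F$ is controlled in the same way by \eqref{FG}.

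If $\langle\alpha\rangle=s-2$, the only term with a factor of weight above $s-1$ is $MY$. Hence $MY\approx_\Si0$, and \eqref{nonchar} gives (a).

If $\langle\alpha\rangle=s-1$, the only term with a factor of weight above $s$ is $MY$, so $MY\approx0$. Moreover, $\sigma Y$ is a derivative of $U$ of weight $s$. Now \eqref{nonchar} gives (b).

If $\langle\alpha\rangle=s$, collecting the terms with a factor of weight above $s$ leads to
\begin{multline*}
B_j\p_j\D^\alpha U+M\D^\alpha\p_1U+\sum_j\beta_j\,\p_jM\,\D^{\alpha^j}\p_1U\\
+k\,\sigma\p_1M\,\D^{\alpha^\sigma}\p_1U-\p_j\D^\alpha\rPsi\;A_j(\rU)\p_1U\approx0.
\end{multline*}
The fourth term equals $k\,\p_1M\,\D^\alpha U\approx0$. By \eqref{comm} and (b), $M\D^\alpha\p_1U\approx M\p_1\D^\alpha U$. This proves (c).
\end{proof}

Alinhac's change of unknown removes the first term on the right of \eqref{top}, and a correction to the component $v_1$ removes the second. Let $\bm{e}_q$ and $\bm{e}_{v_1}$ be the first two coordinate vectors of $\mathbb{R}^{2d+2}$. For $\langle\alpha\rangle=s$, define
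\begin{align}\label{good}
V:=\D^\alpha U-\frac{\p_1U}{\p_1\rPhi}\,\D^\alpha\rPsi+r\,\bm{e}_{v_1},\qquad
r:=\sum_j\beta_j\,\p_j\rN\cdot\D^{\alpha^j}v.
\end{align}
The function $r$ contains derivatives of $v$ of weight $s-1$ only. Hence $V\approx0$, $\bp r\approx0$, and $r\approx_\Si0$.

\begin{lemma}\label{lem:good}
We have $P_\delta V\approx0$.
\end{lemma}

\begin{proof}
The function $\p_1U/\p_1\rPhi$ is bounded in $W^{1,\infty}(\Om_\tau^+)$, while $\D^\alpha\rPsi\approx0$ and $\p_1\D^\alpha\rPsi\approx0$. Therefore
\begin{align}\label{g1}
P_\delta\bigg(\frac{\p_1U}{\p_1\rPhi}\,\D^\alpha\rPsi\bigg)\approx\p_j\D^\alpha\rPsi\;A_j(\rU)\p_1U.
\end{align}
Put $\zeta:=\sum_j\beta_j\,\p_j\rN\cdot\D^{\alpha^j}\p_1v$. By \eqref{M.int} and Lemma \ref{lem:diff}(b),
\begin{align}\label{g2}
\sum_j\beta_j\,\p_jM\,\D^{\alpha^j}\p_1U\approx\sum_j\beta_j\,E(\p_j\rN)\,\D^{\alpha^j}\p_1U\approx\zeta\,\bm{e}_q.
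\end{align}
Next, $\p_1r\approx\zeta$ by \eqref{comm}, and $(\sigma+\delta)\zeta\approx0$ by Lemma \ref{lem:diff}(b). Using \eqref{M.int} again, we get
\begin{align}\label{g3}
P_\delta(r\,\bm{e}_{v_1})\approx\zeta\,M\bm{e}_{v_1}\approx\zeta\,E(\rN)\bm{e}_{v_1}=\zeta\,\bm{e}_q.
\end{align}
The lemma follows from \eqref{top} and \eqref{g1}--\eqref{g3}.
\end{proof}

\subsection{Proof of Proposition \ref{pro:main}}

Let $\alpha=(\beta,k,l)$ have weight $s$, and let $0\le t\le\tau$. The value $V(0)$ is determined by $(U^a,\varphi^a)$ and is bounded in $L^2(\Om)$. The coefficients of $P_\delta$ are symmetric and bounded in $W^{1,\infty}$. Integrating $2V\cdot P_\delta V$ over $\Om_t^+$ and using Lemma \ref{lem:good} and \eqref{dissip}, we obtain
\begin{align}\label{energy}
c\|V(t)\|^2_{L^2(\Om)}+\frac\delta2\|V\|^2_{L^2(\Si^+_t)}\le C+\mathcal{Q},\qquad
\mathcal{Q}:=2\int_{\Si_t^+}V_q\,\rN\cdot V_v.
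\end{align}

\step{1} Suppose that $k+l\ge1$. If $k\ge1$, then $V$ vanishes on the boundary. If $k=0$ and $l\ge1$, then $\D^\alpha\rPsi$ vanishes there, so $V\approx_\Si\D^\alpha U=\D^\gamma\p_1U$ with $\langle\gamma\rangle=s-2$, and Lemma \ref{lem:diff}(a) applies. In both cases $\mathcal{Q}\le C$, and hence $\|V(t)\|_{L^2(\Om)}\le C$.

\step{2} Suppose that $k=l=0$, so that $\D^\alpha=\bp^\beta$ with $|\beta|=s$. Put
\begin{align*}
\psi:=\bp^\beta\varphi,\qquad\rpsi:=\mathcal{S}\psi,\qquad\kappa:=\p_1q|_\Si,\qquad g:=\p_t\psi-\delta^2\Delta'\psi.
\end{align*}
Apply $\bp^\beta$ to \eqref{RPb}. The intermediate terms in the Leibniz formula are multiples of $\bp^\gamma v'\cdot\nabla'\bp^{\beta-\gamma}\rphi$ with $1\le|\gamma|\le s-1$. Both factors are bounded in $L^2(\Si^+_\tau)$, by \eqref{trace} and \eqref{boot}. The first is bounded in $L^\infty$ if $|\gamma|\le s-4$, and the second is otherwise. Hence $g\approx_\Si\rN\cdot\bp^\beta v-v'\cdot\nabla'\rpsi$. Since $q=0$ and $\p_1\rPhi=1$ on $\Si_\tau^+$, the definition \eqref{good} now gives
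\begin{align}\label{V.bdy}
V_q=-\kappa\rpsi,\qquad\rN\cdot V_v\approx_\Si g+v'\cdot\nabla'\rpsi.
\end{align}
Note that $\kappa$, $\bp\kappa$, and $\Delta'\kappa$ are bounded by \eqref{embed}, and that $\psi\approx_\Si0$ and $\rpsi\approx_\Si0$. The integral of $\kappa\rpsi\,v'\cdot\nabla'\rpsi$ is bounded after an integration by parts in $x'$. Thus
\begin{align}\label{Q}
\mathcal{Q}\le C-2\int_{\Si^+_t}\kappa\psi g+2\int_{\Si^+_t}\kappa(\psi-\rpsi)g.
\end{align}
In the first integral we integrate by parts and use the sign condition $\kappa\ge\kappa_0/2$:
\begin{align}
-2\int_{\Si^+_t}\kappa\psi g
&=-\int_\Si\kappa\psi^2\,\Big|_0^t+\int_{\Si^+_t}(\p_t\kappa+\delta^2\Delta'\kappa)\psi^2-2\delta^2\int_{\Si^+_t}\kappa|\nabla'\psi|^2\nonumber\\
&\le C-\frac{\kappa_0}{2}\|\psi(t)\|^2_{L^2(\Si)}-\kappa_0\delta^2\|\nabla'\psi\|^2_{L^2(\Si^+_t)}.\label{RT}
\end{align}

The second integral in \eqref{Q} is the error due to the delay. To bound it, set
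\begin{align*}
\mathcal{D}:=1+\|V\|^2_{L^2(\Si^+_t)}+\|\nabla'\psi\|^2_{L^2(\Si_t^+)}.
\end{align*}
For negative times, $\nabla'\psi$ and $g$ are bounded in $L^2$ because $\varphi^a\in H^{s+2}$. Hence $\nabla'\psi$, $\nabla'\rpsi$, and, by \eqref{V.bdy}, $g$ all have norm at most $C\mathcal{D}^{1/2}$ in $L^2(\Si_t)$. The same is true of $\p_t\psi$, since
\begin{align*}
\|\p_t\psi\|^2_{L^2(\Si_t)}+\frac{\delta^2}{2}\|\nabla'\psi(t)\|_{L^2(\Si)}^2=\int_{\Si_t}g\,\p_t\psi.
\end{align*}
Now \eqref{moll} gives $\|\psi-\rpsi\|_{L^2(\Si_t)}\le C\delta^3\mathcal{D}^{1/2}$, so the error is at most $C\delta^3\mathcal{D}$. Inserting \eqref{Q} and \eqref{RT} in \eqref{energy}, we arrive at
\begin{align*}
c\big(\|V(t)\|^2_{L^2(\Om)}+\|\psi(t)\|^2_{L^2(\Si)}+\delta^2\mathcal{D}\big)\le C+C\delta^3\mathcal{D}.
\end{align*}
For small $\delta$ the last term is absorbed, and $\|V(t)\|_{L^2(\Om)}+\|\psi(t)\|_{L^2(\Si)}\le C$.

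\step{3} Let $f$ be a derivative of $U-\bar U$ or of $\varphi$ of weight at most $s-1$. Then $\|f(t)\|^2_{L^2}\le2\|f\|\,\|\p_tf\|\le C$, where the norms on the right are those of $L^2(\Om_\tau)$ or $L^2(\Si_\tau)$. In particular, $r(t)$ is bounded in $L^2(\Om)$. Together with Step 2 and \eqref{RPc}, this also bounds $\|\bp^\beta\varphi(t)\|_{L^2(\Si)}$ for all $|\beta|\le s$ and $t\le\tau$, and therefore bounds $\|\D^\alpha\rPsi(t)\|_{L^2(\Om)}$. From \eqref{good} and Steps 1--2 we conclude that $\|\D^\alpha U(t)\|_{L^2(\Om)}\le C$ for $\langle\alpha\rangle=s$.

Integration over $(0,\tau)$ yields $\mathcal{Y}(\tau)\le\mathcal{Y}(0)+CT$. It remains to decrease $T$ so that $CT\le1$.\qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:proof}

\subsection{Existence}

We use the following classical result on strictly dissipative noncharacteristic problems; see {\sc M\'etivier} \cite[Chapter 2]{Metivier}, and also \cite[Chapter 9]{BGS}. It is usually stated in a half-space. The version that is periodic in $x'$ follows by a partition of unity and the finite speed of propagation.

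\begin{proposition}\label{pro:linear}
Let $B_j$ and $M$ be real symmetric matrices on $[0,\tau]\times\overline{\Om}$ that are bounded together with all their derivatives, and let $B_0\ge cI>0$. Suppose that, on $[0,\tau]\times\Si$, the matrix $M$ is invertible, has exactly one positive eigenvalue, and is negative definite on the hyperplane $\{Y_q=0\}$. Let $n\ge1$ be an integer, and let $f\in H^n(\Om_\tau)$ and $g\in H^n(\Si_\tau)$ vanish for $t<0$. Then there is a unique $u\in H^n(\Om_\tau)$ that vanishes for $t<0$ and satisfies
\begin{align*}
B_j\p_ju+M\p_1u=f\ \ \text{in }\Om^+_\tau,\qquad u_q=g\ \ \text{on }\Si_\tau^+.
\end{align*}
\end{proposition}

Fix $T$ and $\delta\le\delta_0$ as in Section \ref{sec:est}. The pair $(U^a,\varphi^a)$ is a solution of \eqref{RP} up to time $0$. Suppose that we have a solution up to a time $\tau<T$ with $\mathcal{Y}(\tau)\le\mathcal{Y}(0)+1$. We extend it to $\tau':=\min\{\tau+\delta^3,T\}$.

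Because of the delay, $\rU$ and $\rphi$ are already known and smooth up to time $\tau'$. By \eqref{open}, Lemma \ref{lem:bdy}, and \eqref{dissip}, the operator $P_\delta$ satisfies the hypotheses of Proposition \ref{pro:linear} on $[0,\tau']$. For $u:=U-U^a$, the equations $P_\delta U=F$ and $q|_\Si=0$ read
\begin{align*}
P_\delta u&=\big(P(\mathcal{S}U^a,\mathcal{S}\varphi^a)-P(\rU,\rphi)\big)U^a-\bm{1}_{t>0}P(U^a,\varphi^a)U^a,\\
u_q|_\Si&=-\bm{1}_{t>0}\,q^a|_\Si.
\end{align*}
The right-hand sides vanish for $t<0$ and belong to $H^{s+1}$ by Lemma \ref{lem:ext}. This determines $u\in H^{s+1}(\Om_{\tau'})$. For $\phi:=\varphi-\varphi^a$, the remaining equation is
\begin{align*}
(\p_t-\delta^2\Delta')\phi=v\cdot\rN-v^a\cdot\mathcal{S}N^a-\bm{1}_{t>0}(\p_t\varphi^a-v^a\cdot N^a).
\end{align*}
Its right-hand side is now known, lies in $H^s(\Si_{\tau'})$, and vanishes for $t<0$. Solving this heat equation on the torus, we get $\phi$, vanishing for $t<0$, with $\phi$, $\bp\phi$, and $\Delta'\phi$ in $H^s(\Si_{\tau'})$.

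By uniqueness for the two linear problems, the new pair agrees with the old one before time $\tau$. It is therefore a solution up to time $\tau'$. The function $\mathcal{Y}$ is continuous, and by Proposition \ref{pro:main} it takes no value in $(\mathcal{Y}(0)+1,\mathcal{Y}(0)+2]$. Hence $\mathcal{Y}(\tau')\le\mathcal{Y}(0)+1$. After finitely many steps we reach time $T$.

The solutions so obtained are bounded in $H^s_*(\Om_T)\times H^s(\Si_T)$, after subtraction of $\bar U$, and in $W^{2,\infty}$, uniformly in $\delta$. Along a sequence $\delta\to0$ they converge weakly in the former space and, by the Arzel\`a--Ascoli theorem, in $C^1$ on compact sets up to the boundary. By \eqref{RPb}, \eqref{RPc}, and \eqref{resid}, the limit $(U,\varphi)$ solves \eqref{NP}. By \eqref{low}, \eqref{open}, and \eqref{h.est}, on $[0,T]$ it satisfies
\begin{align}\label{limit}
U\in\mathcal{K},\qquad\p_1\varPhi\ge1/2,\qquad\p_1q|_\Si\ge\kappa_0/2,\qquad H\cdot N|_\Si=0.
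\end{align}
In particular, the cut-off of the matrices $A_\mu$ has no effect on it.

\subsection{Uniqueness}

We apply the usual $L^2$ argument ({\it cf.}~\cite{T09b,TW21}) to the difference of two solutions. Let $(\tilde U,\tilde\varphi)$ be another solution with $(\tilde U-\bar U,\tilde\varphi)\in H^5\times H^5$. Both solutions belong to $W^{2,\infty}$. Let $[0,t_0]$ be the largest initial interval on which they agree, and suppose that $t_0<T$. On a short interval $[t_0,t_1]$, the function $\tilde U$ stays in a compact subset of $\mathcal{U}$, and $\tilde\kappa:=\p_1\tilde q|_\Si\ge\kappa_0/4$. Put
\begin{align*}
\psi:=\varphi-\tilde\varphi,\qquad V:=U-\tilde U-\frac{\p_1\tilde U}{\p_1\varPhi}\,\chi\psi.
\end{align*}
The two expressions
\begin{align*}
P(U,\varphi)(U-\tilde U)=\big(P(\tilde U,\tilde\varphi)-P(U,\varphi)\big)\tilde U
\quad\text{and}\quad
P(U,\varphi)\bigg(\frac{\p_1\tilde U}{\p_1\varPhi}\,\chi\psi\bigg)
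\end{align*}
both equal $\chi\,\p_j\psi\,A_j(U)\p_1\tilde U$, up to terms bounded by $C|V|+C(|\chi|+|\chi'|)|\psi|$. Hence, at each time,
\begin{align*}
\|P(U,\varphi)V\|_{L^2(\Om)}\le C\big(\|V\|_{L^2(\Om)}+\|\psi\|_{L^2(\Si)}\big).
\end{align*}
By (S2), \eqref{NPb}, and \eqref{limit}, the coefficient of $\p_1$ in $P(U,\varphi)$ equals $E(N)$ on $\Si$. Subtracting the boundary conditions of the two solutions gives
\begin{align*}
V_q=-\tilde\kappa\psi,\qquad N\cdot V_v=\p_t\psi+\tilde v'\cdot\nabla'\psi-(N\cdot\p_1\tilde v)\psi\qquad\text{on }\Si.
\end{align*}
The energy identity and an integration by parts on $\Si$ now yield
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\bigg(\int_\Om\p_1\varPhi\,A_0(U)V\cdot V+\int_\Si\tilde\kappa\psi^2\bigg)\le C\big(\|V\|^2_{L^2(\Om)}+\|\psi\|^2_{L^2(\Si)}\big).
\end{align*}
By Gr\"onwall's inequality, $V$ and $\psi$ vanish on $[t_0,t_1]$. This contradicts the choice of $t_0$ and proves Theorem \ref{thm:3}.\qed

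\begin{remark}\label{rem:T}
The time $T$ depends only on $s$, $\chi$, $\kappa_0$, $\mathcal{K}$, the $H^{s+2}$ norms of the data, the distance from $U_0(\overline{\Om})$ to the complement of $\mathcal{K}$, and bounds, on a fixed neighborhood of $\mathcal{K}$, for $A_0^{-1}$ and for finitely many derivatives of $A_\mu$, $A_H$, and $\varLambda$.
\end{remark}

\section{Relativistic Case}\label{sec:rela}

It remains to specify the relativistic matrices and to verify (S1)--(S3). Let $e(p,S)$ be the internal energy. The Lorentz factor, the index of the fluid, and the total pressure are
\begin{align*}
\Ga:=\frac{1}{\sqrt{1-\epsilon^2|v|^2}},\qquad
\mathfrak{f}:=1+\epsilon^2\Big(e+\frac p\rho\Big),\qquad
q:=p+\frac{|H|^2}{2\Ga^2}+\frac{\epsilon^2}{2}(v\cdot H)^2.
\end{align*}
The causality condition requires the relativistic sound speed $a/\sqrt{\mathfrak{f}}$ to lie in $(0,\epsilon^{-1})$, that is,
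\begin{align}\label{causal}
0<\epsilon^2a^2<\mathfrak{f}\qquad\text{for }\rho_*<\rho<\rho^*.
\end{align}
Let $\bm{e}_1,\ldots,\bm{e}_d$ be the standard basis of $\mathbb{R}^d$. We abbreviate
\begin{gather*}
\varPi:=I-\epsilon^2v\otimes v,\qquad\bm{c}_i:=\varPi\bm{e}_i,\qquad|b|^2:=2\epsilon^2(q-p),\\
\bm{m}:=\Ga^{-2}H+\epsilon^2(v\cdot H)v,\qquad\bm{k}:=\epsilon^2(v\cdot H)H-|b|^2v.
\end{gather*}
Note that $\varPi^{-1}=I+\epsilon^2\Ga^2v\otimes v$. For $W:=(p,u,H,S)$ with $u:=\Ga v$, the relativistic MHD equations take the symmetric form $\sum_\mu\mathcal{B}_\mu\p_\mu W=0$ of \cite[Theorem 1.1 and \S2]{FT13}; the powers of $\epsilon$ are as in \cite[\S5]{TW21}. Here
\begin{align*}
\mathcal{B}_0=\begin{pmatrix}
\dfrac{\Ga}{\rho a^2}&\epsilon^2v^{\mathsf T}&0&0\\[2mm]
\epsilon^2v&\mathcal{A}&0&0\\
0&0&\mathcal{M}&0\\
0&0&0&1
\end{pmatrix},\qquad
\mathcal{B}_i=v_i\mathcal{B}_0+\begin{pmatrix}
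0&\bm{c}_i^{\mathsf T}&0&0\\
\bm{c}_i&\mathcal{G}_i&\mathcal{N}_i^{\mathsf T}&0\\
0&\mathcal{N}_i&0&0\\
0&0&0&0
\end{pmatrix}
\end{align*}
for $i=1,\ldots,d$, with $\mathcal{M}:=\Ga^{-1}\varPi^{-1}$, $\mathcal{N}_i:=\bm{m}\otimes\bm{c}_i-\Ga^{-2}H_iI$, and
\begin{align*}
\mathcal{A}&:=\rho\mathfrak{f}\Ga\varPi+\frac{\epsilon^2}{\Ga}\Big\{|H|^2\varPi-|b|^2v\otimes v-H\otimes H+\epsilon^2(v\cdot H)(H\otimes v+v\otimes H)\Big\},\\
\mathcal{G}_i&:=\frac1\Ga(\bm{k}\otimes\bm{c}_i+\bm{c}_i\otimes\bm{k})+\frac{\epsilon^2H_i}{\Ga}\Big\{\Ga^{-2}(H\otimes v+v\otimes H)-2(v\cdot H)\varPi\Big\}.
\end{align*}
The map $U\mapsto W$ is a diffeomorphism. With $J:=\p W/\p U$, set
\begin{align}\label{A.rel}
A_\mu(U):=\Ga^{-1}J^{\mathsf T}\mathcal{B}_\mu J,\qquad\mu=0,\ldots,d.
\end{align}
These are the matrices of \cite{TW21} divided by $\Ga$, which does not change the problem \eqref{NP}. The following computations are close to those in \cite[\S5 and Appendix B]{TW21}.

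\begin{lemma}\label{lem:rela}
Under the condition \eqref{causal}, the matrices \eqref{A.rel} satisfy {\rm(S1)--(S3)}.
\end{lemma}

\begin{proof}
For $y\in\mathbb{R}^d$, expanding the squares shows that
\begin{align*}
\mathcal{A}y\cdot y=\rho\mathfrak{f}\Ga\,\varPi y\cdot y+\epsilon^2\Ga^{-1}\big(|H|^2|\varPi y|^2-(H\cdot\varPi y)^2\big)\ge\rho\mathfrak{f}\Ga^{-1}|y|^2.
\end{align*}
The product of $\Ga/(\rho a^2)$ and $\rho\mathfrak{f}\Ga^{-1}$ is $\mathfrak{f}/a^2>\epsilon^2>|\epsilon^2v|^2$, so the $(p,u)$ block of $\mathcal{B}_0$ is positive definite. Since $\mathcal{M}>0$, we obtain (S1).

Let $\dot U=(\dot q,\dot v,\dot H,\dot S)$ and $\dot W:=J\dot U=(\dot p,\dot u,\dot H,\dot S)$. Differentiating the definitions of $u$ and $q$ gives $\varPi\dot u=\Ga\dot v$ and
\begin{align*}
\dot q=\dot p+\bm{m}\cdot\dot H+\epsilon^2\big((v\cdot H)H-|H|^2v\big)\cdot\dot v=\dot p+\bm{m}\cdot\dot H+\Ga^{-1}\bm{k}\cdot\dot u.
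\end{align*}
The terms of $\mathcal{G}_i$ and $\mathcal{N}_i$ that carry the factor $H_i$ contribute $H_iQ(\dot U)$ to the quadratic form of $\mathcal{B}_i$, where $Q$ is a quadratic form that is smooth in $U$ and independent of $i$. Therefore
\begin{align*}
(\mathcal{B}_i-v_i\mathcal{B}_0)\dot W\cdot\dot W
&=2(\bm{c}_i\cdot\dot u)\big(\dot p+\Ga^{-1}\bm{k}\cdot\dot u+\bm{m}\cdot\dot H\big)+H_iQ(\dot U)\\
&=2\Ga\dot v_i\dot q+H_iQ(\dot U).
\end{align*}
After division by $\Ga$, this is (S2).

Finally, the third block of $\sum_\mu\mathcal{B}_\mu\p_\mu W=\Ga(J^{\mathsf T})^{-1}\sum_\mu A_\mu\p_\mu U$ is
\begin{align*}
\mathcal{M}D_tH+\Ga\bm{m}\,\nabla\cdot v-\Ga^{-2}(H\cdot\nabla)u
=\mathcal{M}\big(D_tH+H\nabla\cdot v-(H\cdot\nabla)v\big),
\end{align*}
because $\Ga\bm{m}=\mathcal{M}H$ and $\p_iu=\Ga^2\mathcal{M}\p_iv$. Multiplying by $\mathcal{M}^{-1}$ gives (S3).
\end{proof}

Theorem \ref{thm:2} now follows from Theorem \ref{thm:3}, as explained in Section \ref{sec:main}. The matrices $A_\mu$, $A_H$, and $\varLambda$ are smooth in $(\epsilon,U)$ up to $\epsilon=0$, where \eqref{A.rel} reduces to the system \eqref{MHD2}. By Remark \ref{rem:T}, for data that satisfy the hypotheses uniformly in $\epsilon$, the existence time stays bounded below as the speed of light tends to infinity.

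\end{document}
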